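\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ideal}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{The bivariate Jordan problem and the Newton polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\F$ be an algebraically closed field of characteristic $0$. The bivariate Jordan problem asks for the Jordan canonical form of $\sum_{i,j}a_{ij}(X^i\otimes Y^j)$, and it is open at the critical points of $p=\sum_{i,j}a_{ij}x^iy^j$. We solve it up to rounding for every polynomial $p$: if $X$ and $Y$ are Jordan blocks of sizes $m$ and $n$, then the size of the $i$th largest Jordan block is the floor or the ceiling of an explicit rational number, which depends only on $i,m,n$ and the Newton polygon of $p$. For generic coefficients on any given Newton polygon, we determine the Jordan form exactly. For arbitrary coefficients, we reduce the rounding to the ranks of explicit matrices of order $O(\min(m,n))$. We also give an analogue in prime characteristic $q$, for $m,n\le q$.
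\end{abstract}

\section{Motivation and statement of the problem}

Let $\F$ be an algebraically closed field, which has characteristic zero until Section \ref{sec:prime}. With a polynomial $p(x,y)=\sum_{i,j}a_{ij}x^iy^j$ and two square matrices $X,Y$ over $\F$ we associate
\begin{equation}\label{eq:P}
P(X,Y)=\sum_{i,j}a_{ij}\,(X^i\otimes Y^j).
\end{equation}
This matrix represents the operator $C\mapsto\sum_{i,j}a_{ij}Y^jC(X^T)^i$. Sylvester and Stein operators are of this type, and so are Fr\'echet derivatives of matrix functions \cite{Higham,Kressner}. The eigenvalues of \eqref{eq:P} are the numbers $p(\lambda,\mu)$, where $\lambda$ and $\mu$ run over the eigenvalues of $X$ and $Y$. The \emph{bivariate Jordan problem}, as it is named in \cite{Noferini}, is to find the Jordan canonical form (JCF) of \eqref{eq:P}. The matrix splits into a direct sum over pairs of Jordan blocks \cite[Section 2]{Noferini}, so one may take $X=J_m(\lambda)$ and $Y=J_n(\mu)$.

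The cases $p=xy$ and $p=x+y$ go back to the 1930s \cite{Aitken,Roth}; see also \cite{Brualdi}. C.~Norman \cite{Norman} treated the case where both partial derivatives of $p$ are nonzero at $(\lambda,\mu)$, and the case $m,n\le3$. V.~Noferini \cite{Noferini} solved the problem whenever $(\lambda,\mu)$ is not a critical point of $p$. He also settled the case of Fr\'echet derivatives, in part by a reduction to the ranks of Toeplitz matrices. For a general $p$ at a critical point, he bounded the number of Jordan blocks and their largest size. He showed by an example that the JCF depends on the values of the coefficients, and not only on their zero pattern, and he left the general problem open.

In commutative algebra, the same question asks for the Jordan type \cite{IMM} of an element of $\F[x,y]/\ideal{x^m,y^n}$. For homogeneous $p$ it is governed by the syzygy gaps of C.~Han \cite{Han}, which P.~Monsky \cite{Monsky} estimated by means of Mason's theorem; see also \cite{Teixeira}. Colengths for powers of binomials were studied in \cite{BCPT}. Maximal rank properties of power sums and of Schur polynomials, with $m=n$, were determined in \cite{KL}. We know of no earlier description of the individual Jordan blocks for an arbitrary $p$.

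We show that the values of the coefficients can change the size of a Jordan block by at most one. Everything else is read off the Newton polygon of $p$ at $(\lambda,\mu)$. Our contributions are the following.
\begin{itemize}
\item[(i)] For every $p,m,n$ and $i$, the $i$th largest Jordan block has size $\lfloor\Lambda_i\rfloor$ or $\lceil\Lambda_i\rceil$, where $\Lambda_i$ is an explicit rational number determined by $i,m,n$ and the Newton polygon (Theorem \ref{thm:main}). No nondegeneracy is assumed.
\item[(ii)] For every $p$, the exact JCF is determined by the ranks of explicit matrices of order $O(\min(m,n))$. They involve only a finite set of Taylor coefficients of $p$, independent of $m$ and $n$ (Theorem \ref{thm:exact}).
\item[(iii)] For every Newton polygon, we give a closed formula for the JCF when the coefficients are generic (Theorem \ref{thm:generic}).
\item[(iv)] In prime characteristic $q$, statement (i) holds unchanged if $m+n\le q+1$. The block sizes are still determined up to one if $m,n\le q$, after a change of coordinates (Theorem \ref{thm:prime}).
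\end{itemize}
By Noferini's example, the Newton polygon cannot determine more than one of two values in (i). We do not obtain a closed formula for the rounding when the coefficients are special.

Section \ref{sec:prelim} collects upper and lower bounds for ranks. Section \ref{sec:main} contains (i), and Section \ref{sec:rounding} contains (ii) and (iii). Prime characteristic is the subject of Section \ref{sec:prime}, and Section \ref{sec:conclusions} discusses what remains open.

\section{Simplifying preliminaries}\label{sec:prelim}

We replace $p$ by $p(\lambda+x,\mu+y)-p(\lambda,\mu)$, and we discard the trivial case where this polynomial vanishes. Thus $p\ne0$ and $p(0,0)=0$. The matrix $Z=P(J_m(0),J_n(0))$ represents multiplication by $p$ on $\mathcal R_{m,n}=\F[x,y]/\ideal{x^m,y^n}$.

For $f\in\F[[x,y]]$, let $\rk_{m,n}(f)$ be the rank of multiplication by $f$ on $\mathcal R_{m,n}$. Clearly
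\begin{equation}\label{eq:shift}
\rk_{m,n}(x^ay^bf)=\rk_{m-a,n-b}(f)\qquad(a\le m,\ b\le n).
\end{equation}
Let $z_1\ge z_2\ge\cdots$ be the sizes of the Jordan blocks of $Z$, followed by zeros, and set
\[
\rho_\ell=\rank Z^\ell=\rk_{m,n}(p^\ell),\qquad \nu_\ell=\rho_{\ell-1}-\rho_\ell=\#\{i: z_i\ge\ell\}.
\]

The \emph{Newton polygon} $\Gamma(f)$ of $f\neq0$ is the convex hull of the quadrants $(a,b)+\R_{\ge0}^2$, where $x^ay^b$ runs over the monomials of $f$. One has $\Gamma(fg)=\Gamma(f)+\Gamma(g)$. By an \emph{edge} we always mean a bounded edge. If positive weights are assigned to $x$ and $y$, the \emph{initial form} of $f$ is the sum of its terms of least weight. We write $c_+=\max(c,0)$.

\begin{lemma}\label{lem:initial}
If $f_0$ is an initial form of $f$, then $\rk_{m,n}(f)\ge\rk_{m,n}(f_0)$. In particular, $\rk_{m,n}(f)\ge(m-a)_+(n-b)_+$ for every vertex $(a,b)$ of $\Gamma(f)$.
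\end{lemma}

\begin{proof}
Order the monomials by weight. The matrix of $f$ is then block triangular, with rectangular blocks, and its diagonal blocks form the matrix of $f_0$. A vertex corresponds to a monomial initial form.
\end{proof}

\begin{lemma}\label{lem:upper}
It holds $\rk_{m,n}(f)\le\max\{(m-a)_+(n-b)_+ : (a,b)\in\Gamma(f)\}$.
\end{lemma}

\begin{proof}
If the maximum is zero, then $f=0$ in $\mathcal R_{m,n}$. Otherwise, let it be attained at $(m-m_*,n-n_*)$ and put $w(a,b)=n_*a+m_*b$. By first order optimality, this point minimizes $w$ on $\Gamma(f)$. Hence $w\ge w(m,n)-2m_*n_*$ on $\Gamma(f)$.

Let $k=\rk_{m,n}(f)$. A nonzero term of a nonzero $k\times k$ minor provides distinct exponents $\alpha_1,\dots,\alpha_k$ and distinct exponents $\alpha'_1,\dots,\alpha'_k$ of monomials of $\mathcal R_{m,n}$, with $\alpha_i'-\alpha_i\in\Gamma(f)$. For $\xi\in[0,1)^2$, the points $\alpha_i+\xi$ and $(m,n)-\alpha_i'-\xi$ lie in $\R_{\ge0}^2$, and their $w$-values add up to at most $2m_*n_*$. So one of them lies in the triangle $\{w\le m_*n_*\}\cap\R^2_{\ge0}$, whose area is $m_*n_*/2$. The points of the first kind fill $k$ disjoint unit squares, and so do those of the second kind. Integrating over $\xi$ and summing over $i$ gives $k\le m_*n_*$.
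\end{proof}

The next lemma is the Wronskian estimate for syzygy gaps, which is due in substance to Monsky \cite{Monsky}. We prove it in the form that we need.

\begin{lemma}\label{lem:forms}
Let $G\in\F[u,v]$ be a form of degree $D\ge0$, divisible by neither $u$ nor $v$, with at most $\kappa$ distinct linear factors, where $\kappa\ge1$. Let $M,N\ge0$ and $L=M+N-D$. Denote by $\tau$ the least degree of a nonzero form $\phi$ with $\phi G\in\ideal{u^M,v^N}$.
\begin{enumerate}
\item $\tau\ge\min\{M,\,N,\,(L-\kappa)/2\}$.
\item If $|M-N|\le D+1$ and $L\ge-1$, then $\rk_{M,N}(G)\ge(L^2-\kappa^2)/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose $\tau<\min(M,N)$, and write $\phi G=A+B$ with $\deg\phi=\tau$ and with forms $A\in\ideal{u^M}$, $B\in\ideal{v^N}$. Neither $u^M$ nor $v^N$ divides $\phi G$. Hence $A$ and $B$ are nonzero and not proportional. In characteristic zero, it follows that
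\[
\mathcal W=A_uB-AB_u=A_u\,\phi G-A\,(\phi G)_u
\]
is nonzero, where the subscript denotes a partial derivative. This form has degree $2(\tau+D)-1$. It is divisible by $u^{M-1}$, by $v^N$, and by $\gcd(G,G_u)$, which has degree at least $D-\kappa$. These factors are pairwise coprime, so $2\tau\ge L-\kappa$.

2. The syzygies of $(u^M,v^N,G)$ form a free module on two homogeneous generators, whose degrees add up to $M+N+D$ \cite[Section 2]{Teixeira}. Their third components generate $I=\ideal{u^M,v^N}:G$. If $I$ is proper, they are coprime forms of degrees $\tau\le L-\tau$, and $\rk_{M,N}(G)=\dim\F[u,v]/I=\tau(L-\tau)$. If $I$ is not proper, then $\tau=0$ and the same formula holds. In both cases
\[
4\rk_{M,N}(G)=L^2-(L-2\tau)^2,\qquad L-2\tau\ge-1.
\]
By item 1, $L-2\tau\le\max(|M-N|-D,\kappa)=\kappa$.
\end{proof}

We pass to weighted homogeneous polynomials by sorting exponents into residue classes, a device that is also used in \cite{KL}.

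\begin{proposition}\label{prop:lower}
Let $f=x^ay^bG(x^r,y^s)$, with $r,s\geq1$ and $G$ as in Lemma \ref{lem:forms}. Put $m'=m-a$, $n'=n-b$ and
\[
S=sm'+rn'-rsD,\qquad \delta=\max\{\,rs\kappa,\ \ |sm'-rn'|-rsD,\ \ -S\,\}.
\]
Then $4rs\cdot\rk_{m,n}(f)\ge S^2-\delta^2$.
\end{proposition}

\begin{proof}
If $S\le0$, there is nothing to prove. Let $S>0$.

Suppose first that $|sm'-rn'|>rsD$, say $sm'-rn'>rsD$. The numbers $m'-rD$ and $n'$ are not both negative. So Lemma \ref{lem:initial}, applied at the vertex $(a+rD,b)$, gives
\[
4rs\cdot\rk_{m,n}(f)\ge4rs\,(m'-rD)\,n'=S^2-(sm'-rn'-rsD)^2 .
\]

Suppose now that $|sm'-rn'|\le rsD$. Then $m',n'>0$. With $u=x^r$ and $v=y^s$,
\[
\mathcal R_{m',n'}=\bigoplus_{0\le i<r,\ 0\le j<s}x^iy^j\,\F[u,v]/\ideal{u^{M_i},v^{N_j}},\qquad M_i=\Big\lceil\frac{m'-i}{r}\Big\rceil,\quad N_j=\Big\lceil\frac{n'-j}{s}\Big\rceil .
\]
The integers $M_i$ have mean $m'/r$ and differ from it by less than $1$. The same holds for the $N_j$ and $n'/s$. Hence $|M_i-N_j|\le D+1$, and the integers $L_{ij}=M_i+N_j-D$ are at least $-1$ and have mean $S/(rs)$. By \eqref{eq:shift}, Lemma \ref{lem:forms} and convexity,
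\[
4\rk_{m,n}(f)\ge\sum_{i,j}(L_{ij}^2-\kappa^2)\ge\frac{S^2}{rs}-rs\kappa^2 .\qedhere
\]
\end{proof}

\section{The bivariate Jordan problem: Solution up to rounding}\label{sec:main}

\subsection{The formula}

Let $\Gamma=\Gamma(p)$. Each edge $E$ of $\Gamma$ lies on a line $sa+rb=h$, where $r,s$ are coprime positive integers. The terms of $p$ on $E$ add up to
\begin{equation}\label{eq:edge}
p_E=x^{a_0}y^{b_0}g(x^r,y^s),
\end{equation}
where $g$ is a form of degree $e\ge1$ that is divisible by neither variable. Let $\kappa$ be the number of distinct linear factors of $g$. Note that
\begin{equation}\label{eq:h}
h=sa_0+rb_0+rse\ge rs\kappa .
\end{equation}

Let $t_*$ be the largest $t>0$ such that $(m,n)\in t\Gamma$. The polygon has points with $ta<m$ and $tb<n$ precisely when $t<t_*$. For $0<t<t_*$, the product $(m-ta)(n-tb)$ has a unique maximizer $(a_t,b_t)$ among these points, because its logarithm is strictly concave. We call it the \emph{active point} at $t$, and we set
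\[
m_t=m-ta_t,\qquad n_t=n-tb_t,\qquad \Phi(t)=m_tn_t,\qquad \beta(t)=a_tn_t+b_tm_t .
\]
The active point depends continuously on $t$. It is characterized by the property that it minimizes $(a,b)\mapsto n_ta+m_tb$ on $\Gamma$. There are therefore two cases.
\begin{itemize}
\item[(V)] The active point is a vertex $(a,b)$. Then
\[
\Phi(t)=(m-ta)(n-tb),\qquad \beta(t)=an+bm-2abt .
\]
\item[(E)] The active point lies inside an edge. Then $sm_t=rn_t=S_t/2$, where $S_t=sm+rn-ht$, and
\[
\Phi(t)=\frac{S_t^2}{4rs},\qquad\beta(t)=\frac{h\,S_t}{2rs}.
\]
\end{itemize}
Each vertex and each edge is active on an interval, possibly empty, that is given by linear inequalities in $t$. Hence $\beta=-\Phi'$ is continuous, piecewise affine and nonincreasing. We extend all these quantities to $t=0$ and $t=t_*$ by one-sided limits, and we put $\Phi(t)=\beta(t)=0$ for $t>t_*$. Finally, for $i\ge1$ we define
\[
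\Lambda_i=\max\{t\ge0:\beta(t)\ge i-\tfrac12\},
\]
with $\Lambda_i=0$ if there is no such $t$. Thus $\Lambda_i$ is $0$, or $t_*$, or
\[
\frac{an+bm-i+\frac12}{2ab}\quad\text{in case (V)},\qquad\qquad \frac{sm+rn}{h}-\frac{rs\,(2i-1)}{h^2}\quad\text{in case (E)}.
\]

\begin{theorem}\label{thm:main}
For every nonzero $p$ with $p(0,0)=0$, and for all $m,n\ge1$,
\begin{equation}\label{eq:interlace}
\beta(\ell+1)\le\nu_{\ell+1}\le\beta(\ell)\qquad(\ell=0,1,2,\dots).
\end{equation}
Moreover, for every $i\ge1$, the size of the $i$th largest Jordan block of $Z$ satisfies
\[
\lfloor\Lambda_i\rfloor\le z_i\le\lceil\Lambda_i\rceil .
\]
\end{theorem}

We look at some examples before giving the proof.

\begin{example}\label{ex:ordinary}
Suppose that the terms of $p$ of least degree have degree $d$ and include $x^d$ and $y^d$. Then $\Gamma$ has a single edge, with $r=s=1$ and $h=d$. We obtain
\[
\Lambda_i=\frac{m+n}{d}-\frac{2i-1}{d^2}\qquad(1\le i\le d\min(m,n)),
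\]
and $\Lambda_i=0$ for larger $i$. For $d=1$ these are the integers $m+n+1-2i$, and we recover the JCF of a Kronecker sum \cite{Roth}. For $d=2$ and $m=n=3$ they are
\[
2.75,\quad 2.25,\quad 1.75,\quad 1.25,\quad 0.75,\quad 0.25 .
\]
According to \cite[Section 3.2]{Noferini}, the block sizes are $(3,2,2,1,1,0)$ for $-x^2+2xy+y^2$ and $(3,2,1,1,1,1)$ for $x^2+xy+y^2$. So both roundings can occur for the same Newton polygon.
\end{example}

\begin{example}\label{ex:two}
Let $m=n=20$, and let $p$ be any polynomial whose Newton polygon has the vertices $(5,0)$, $(2,1)$, $(0,4)$. The vertex $(2,1)$ is active for $t\le5$, where $\beta(t)=60-4t$. The edge on the line $3a+2b=8$ is active for $5<t\le t_*=25/2$, where $\beta(t)=(200-16t)/3$. Hence
\[
\Lambda_i=\frac{403-6i}{32}\quad(1\le i\le40),\qquad \Lambda_i=\frac{121-2i}{8}\quad(41\le i\le60),
\]
and $\Lambda_i=0$ for $i>60$.
\end{example}

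\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Since $\Gamma(p^\ell)=\ell\Gamma$, Lemma \ref{lem:upper} gives
\begin{equation}\label{eq:up}
\rho_\ell\le\Phi(\ell)\qquad(\ell\ge0).
\end{equation}
The main point is that the ranks also lie above the tangents to $\Phi$ at the neighbouring integers. The loss in Proposition \ref{prop:lower} is no larger than the gap between the parabola in case (E) and its tangent, one unit away from the point of contact.

\begin{proposition}\label{prop:tangent}
For every integer $0\le t\le t_*$,
\[
\rho_{t+1}\ge\Phi(t)-\beta(t),\qquad\text{and, if }t\ge1,\qquad\rho_{t-1}\ge\Phi(t)+\beta(t).
\]
\end{proposition}

\begin{proof}
Either the active point at $t$ is a vertex and $m_t,n_t\ge0$, or it lies on an edge and $sm_t=rn_t\ge0$. These conditions are closed, so they also hold at $t=0$ and $t=t_*$.

Suppose that the active point is a vertex $(a,b)$. By Lemma \ref{lem:initial},
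\[
\rho_{t\pm1}\ge(m_t\mp a)_+(n_t\mp b)_+ .
\]
If both $m_t\mp a$ and $n_t\mp b$ are nonnegative, the right hand side equals $\Phi(t)\mp\beta(t)+ab$. Otherwise we are in the case $t+1$ with, say, $m_t<a$. Then $\Phi(t)-\beta(t)=n_t(m_t-a)-bm_t\le0$, and the claim is trivial.

Suppose that the active point lies on an edge $E$. By Lemma \ref{lem:initial}, $\rho_\ell\ge\rk_{m,n}(p_E^\ell)$. We apply Proposition \ref{prop:lower} to $p_E^\ell$, so that
\[
G=g^\ell,\qquad D=\ell e,\qquad m'=m-\ell a_0,\qquad n'=n-\ell b_0,\qquad S=S_\ell .
\]
Write $(a_t,b_t)=(a_0+r\vartheta,\,b_0+s(e-\vartheta))$ with $0\le\vartheta\le e$. At $\ell=t$, the relation $sm_t=rn_t$ reads $sm'-rn'=rst(2\vartheta-e)$. Hence
\begin{equation}\label{eq:balanced}
|sm'-rn'|-rsD\le0\quad\text{and}\quad-S_\ell\le0\qquad\text{at }\ell=t .
\end{equation}
When $\ell$ changes by one, each of these two quantities changes by at most $sa_0+rb_0+rse=h$. Together with \eqref{eq:h}, this shows that $\delta\le h$ at $\ell=t\pm1$. Therefore
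\[
4rs\,\rho_{t\pm1}\ge(S_t\mp h)^2-h^2=S_t^2\mp2hS_t=4rs\,(\Phi(t)\mp\beta(t)).\qedhere
\]
\end{proof}

Combining \eqref{eq:up} with Proposition \ref{prop:tangent}, we find $\nu_{t+1}\le\beta(t)$ for integers $0\le t\le t_*$, and $\beta(t)\le\nu_t$ for integers $1\le t\le t_*$. For $t>t_*$ both inequalities are trivial, as $\rho_t=\beta(t)=0$. This proves \eqref{eq:interlace}.

If $\ell=\lfloor\Lambda_i\rfloor\ge1$, then $\nu_\ell\ge\beta(\ell)\ge i-\frac12$, and so $z_i\ge\ell$. Now let $\ell=\lceil\Lambda_i\rceil$. If $\ell\ge t_*$, then $\rho_\ell=0$ and $z_i\le\ell$. If $\ell<t_*$, the continuity of $\beta$ gives $\nu_{\ell+1}\le\beta(\ell)\le i-\frac12$, and again $z_i\le\ell$. The proof of Theorem \ref{thm:main} is complete.\qed

\section{Deciding the rounding}\label{sec:rounding}

The JCF of $Z$ is equivalent to the sequence $(\rho_\ell)$, and $\rho_\ell=0$ for $\ell\ge t_*$. So we fix an integer $1\le\ell<t_*$. If the active point at $\ell$ is a vertex, then Lemma \ref{lem:initial} and \eqref{eq:up} give, for every $p$,
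\begin{equation}\label{eq:vertex}
\rho_\ell=\Phi(\ell)=(m-\ell a_\ell)(n-\ell b_\ell).
\end{equation}
Otherwise it lies inside an edge $E$, for which we keep the notation \eqref{eq:edge}. Give $x$ the weight $s$ and $y$ the weight $r$. Let $V_T$ be the span of the monomials of weight $T$, and put
\[
d_T=\dim V_T=\#\{(i,j)\in\N^2: si+rj=T\},\qquad \sigma=s(m-1)+r(n-1)-\ell h ,
\]
where $\N$ includes $0$.

\subsection{Arbitrary coefficients: An exact reduction}

\begin{theorem}\label{thm:exact}
If the active point at $\ell$ lies inside the edge $E$, then
\begin{equation}\label{eq:bounds}
\Phi(\ell)-\frac{rs\kappa^2}{4}\le\rho_\ell\le\Phi(\ell).
\end{equation}
More precisely, let $W_\ell$ be the symmetric matrix indexed by the pairs $(i,j)\in\N^2$ with $|2(si+rj)-\sigma|<rs\kappa$, whose entry in position $((i,j),(i',j'))$ is the coefficient of $x^{m-1-i-i'}y^{n-1-j-j'}$ in $p^\ell$. Then
\begin{equation}\label{eq:exact}
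\rho_\ell=\rank W_\ell+2\sum_{2T\le\sigma-rs\kappa}d_T .
\end{equation}
\end{theorem}

The lower bound in \eqref{eq:bounds} is attained by $p=x^m+y^n$ at $\ell=1$. For fixed $p$, the matrix $W_\ell$ has order $O(\min(m,n))$, uniformly in $\ell$. Its entries are coefficients of $p^\ell$ of weight less than $\ell h+rs\kappa$, so they only involve the terms of $p$ of weight less than $h+rs\kappa\le2h$. Thus $\Gamma$ and finitely many Taylor coefficients of $p$ determine the JCF for all $m$ and $n$.

We prepare for the proof, and for the next subsection. Write $[\,\cdot\,]$ for the extraction of a coefficient, and define on $\F[x,y]$ the symmetric bilinear form
\[
B(\phi,\chi)=[x^{m-1}y^{n-1}]\ p^\ell\phi\chi .
\]
The pairing $[x^{m-1}y^{n-1}]\,\phi\chi$ is nondegenerate on $\mathcal R_{m,n}$, so $\rank B=\rho_\ell$. The block of $B$ on $V_T\times V_{T'}$ vanishes if $T+T'>\sigma$, and it depends only on $p_E$ if $T+T'=\sigma$.

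To describe the latter blocks, let $G=g^\ell$, $D=\ell e$, $m'=m-\ell a_0$, $n'=n-\ell b_0$, $u=x^r$ and $v=y^s$. An integer $T$ determines unique integers $i,j,k,i',j',k'$, with $0\le i,i'<r$ and $0\le j,j'<s$, such that
\begin{equation}\label{eq:digits}
T=si+rj+rsk,\qquad \sigma-T=si'+rj'+rsk' .
\end{equation}
Then $V_T=x^iy^j\,\F[u,v]_k$, where the subscript indicates the degree, and $d_T=(k+1)_+$. Since $\sigma=s(m'-1)+r(n'-1)-rsD$, there are integers $M,N\ge0$ with
\begin{equation}\label{eq:MN}
m'-1=i+i'+r(M-1),\qquad n'-1=j+j'+s(N-1),\qquad k+k'=L-2,
\end{equation}
where $L=M+N-D$. The block on $V_T\times V_{\sigma-T}$ is
\begin{equation}\label{eq:block}
B(x^iy^j\phi,\ x^{i'}y^{j'}\chi)=[u^{M-1}v^{N-1}]\ G\phi\chi\qquad(\deg\phi=k,\ \deg\chi=k').
\end{equation}
Its left kernel consists of the $\phi$ with $\phi G\in\ideal{u^M,v^N}$. We shall use that
\begin{equation}\label{eq:inside}
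2T\le\sigma\ \text{ and }\ k\ge0\quad\Longrightarrow\quad k<\min(M,N).
\end{equation}
Indeed, $s(i+rk)\le T<S_\ell/2=sm_\ell\le sm'$. Hence $i+rk<m'$, which means $k<M$. The argument for $N$ is the same.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The bounds \eqref{eq:bounds} follow from \eqref{eq:up}, Proposition \ref{prop:lower} and \eqref{eq:balanced}.

Let $2T\le\sigma-rs\kappa$ and $V_T\ne0$. By \eqref{eq:digits}, $rs(k'-k)>\sigma-2T-2rs$, so that $k'-k\ge\kappa-1$. Thus $2k\le L-\kappa-1$. By \eqref{eq:inside} and Lemma \ref{lem:forms}, the block \eqref{eq:block} has full row rank.

Split the monomials into three groups, according to whether $2T-\sigma$ is at most $-rs\kappa$, strictly between $-rs\kappa$ and $rs\kappa$, or at least $rs\kappa$. The matrix of $B$ becomes
\[
\begin{bmatrix} *&*&C\\ *&W_\ell&0\\ C^T&0&0\end{bmatrix}.
\]
The matrix $C$ is block triangular, and its diagonal blocks are the ones just considered. So it has full row rank, equal to the sum in \eqref{eq:exact}. We may use $C$ and $C^T$ to eliminate the starred blocks, and \eqref{eq:exact} follows.
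\end{proof}

\subsection{Generic coefficients: A closed formula}

Define $\Psi_\ell=\Phi(\ell)$ if the active point at $\ell$ is a vertex. If it lies inside an edge, define
\begin{equation}\label{eq:Psi}
\Psi_\ell=\min_{T\in\Z}\Big(\sum_{T'<T}d_{T'}+\sum_{T'\le\sigma-T}d_{T'}\Big).
\end{equation}
The two sums count lattice points in right triangles. Since $d_{T'}\ge d_T$ whenever $T'\ge T+rs$, it is enough to minimize over $|2T-\sigma-1|\le rs$.

\begin{theorem}\label{thm:generic}
Fix $\Gamma$, $m$ and $n$. Every $p$ with Newton polygon $\Gamma$ satisfies $\rho_\ell\le\Psi_\ell$ for $1\le\ell<t_*$. Consider the vector space of polynomials with exponents in $\Gamma\cap Q$, where $Q=[0,q_0]^2$ contains $(m,n)$ and the vertices of $\Gamma$. On a nonempty Zariski open subset of this space, $\rho_\ell=\Psi_\ell$ for all $1\le\ell<t_*$.
\end{theorem}

The terms on the edges alone do not always reach this rank. For $m=2$ and $n=3$, the polynomial $x^2+y^3$ gives $Z=0$, whereas $x^2+y^3+xy^2$ gives $\rho_1=1=\Psi_1$.

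\begin{proof}
By \eqref{eq:vertex}, we only need to consider an $\ell$ for which the active point lies inside an edge. The rows of weight less than $T$ and the columns of weight at most $\sigma-T$ contain all nonzero entries of $B$. Hence $\rho_\ell\le\Psi_\ell$ for every polynomial with exponents in $\Gamma$.

The condition $\rho_\ell\ge\Psi_\ell$ is open, and terms outside $Q$ act as zero. So it suffices to find, for each $\ell$, one polynomial with exponents in $\Gamma$ that satisfies it. We may assume $\sigma\ge0$, as otherwise $\Psi_\ell=0$. Take
\[
p_\varepsilon=x^{a_0}y^{b_0}(u+v+\varepsilon c)^e,\qquad c=\sum_{\omega>0}\gamma_\omega c_\omega .
\]
Here the $\gamma_\omega$ are parameters, and $c_\omega$ is the monomial $x^ay^b$ of weight $rs+\omega$ with $0<a<r$ and $0<b<s$, for those $\omega$ for which it exists. Such a monomial is unique, and the exponents of $p_\varepsilon$ lie in $\Gamma$.

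We work on $\bigoplus_{0\le T\le\sigma}V_T$. The form attached to $p_\varepsilon$ is $B_0+\varepsilon B_1+\cdots$, where
\[
B_1(\phi,\chi)=D\,[x^{m'-1}y^{n'-1}]\,(u+v)^{D-1}c\,\phi\chi .
\]
Let $K$ be the kernel of $B_0$. Taking a Schur complement shows that, for all but finitely many $\varepsilon$,
\begin{equation}\label{eq:perturb}
\rho_\ell\ge\rank B_0+\rank(B_1|_{K\times K}).
\end{equation}

\smallskip\noindent\emph{Step 1: The form $B_0$.} Its only nonzero blocks are those in \eqref{eq:block}, with $G=(u+v)^D$. We claim that they have maximal rank. By symmetry, let $2T\le\sigma$, and assume $k,k'\ge0$. By \eqref{eq:inside} and \eqref{eq:MN}, $\min(k,k')$ is less than $M$, $N$ and $(L-1)/2$. The claim follows from Lemma \ref{lem:forms} with $\kappa=1$.

Thus $K=\bigoplus K_T$, with $\dim K_T=(d_T-d_{\sigma-T})_+$, and $\rank B_0=\sum_T\min(d_T,d_{\sigma-T})$. For $0\le T\le\sigma+1$ we deduce that
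\begin{equation}\label{eq:cut}
\sum_{T'<T}d_{T'}+\sum_{T'\le\sigma-T}d_{T'}=\rank B_0+\sum_{T'<T}\dim K_{T'}+\sum_{T'\le\sigma-T}\dim K_{T'} .
\end{equation}

\smallskip\noindent\emph{Step 2: The entries of $B_1$ on $K$.} Suppose that $K_T$ and $K_{\tilde T}$ are nonzero and that $\omega=\sigma-T-\tilde T\ge0$. We claim that both spaces are one-dimensional, that $c_\omega$ exists, and that $B_1$ pairs their generators to a nonzero multiple of $\gamma_\omega$.

We may assume $T\le\tilde T$. Note that $\omega>0$, since $K_T$ and $K_{\sigma-T}$ cannot both be nonzero. Mark with a tilde the integers that \eqref{eq:digits} and \eqref{eq:MN} attach to $\tilde T$. We have $k>k'$, $\tilde k>\tilde k'$ and $k,\tilde k\ge0$. Moreover,
\[
\omega=s(i'-\tilde\imath)+r(j'-\tilde\jmath)+rs(k'-\tilde k)=s(\tilde\imath'-i)+r(\tilde\jmath'-j)+rs(\tilde k'-k).
\]
In each of these expressions, the first two terms add up to less than $2rs$. Hence
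\[
\tilde k\le k'+1\le k\le\tilde k'+1\le\tilde k ,
\]
and equality holds throughout. In particular, $\dim K_T=\dim K_{\tilde T}=1$ and $2k=L-1$.

Now $s(i'-\tilde\imath)+r(j'-\tilde\jmath)=rs+\omega$, and each summand on the left is less than $rs$. So both are positive, and $c_\omega=x^{i'-\tilde\imath}y^{j'-\tilde\jmath}$. Likewise $c_\omega=x^{\tilde\imath'-i}y^{\tilde\jmath'-j}$. It follows that $i+i'=\tilde\imath+\tilde\imath'$ and $j+j'=\tilde\jmath+\tilde\jmath'$, so $(\tilde M,\tilde N)=(M,N)$. Consequently $K_T$ and $K_{\tilde T}$ are spanned by $x^iy^j\phi$ and $x^{\tilde\imath}y^{\tilde\jmath}\phi$, for one and the same form $\phi$ of degree $k$ with $(u+v)^D\phi\in\ideal{u^M,v^N}$. The value of $B_1$ on these generators is $D\gamma_\omega H(\phi,\phi)$, where
\[
H(\phi_1,\phi_2)=[u^{M-1}v^{N-1}]\,(u+v)^{D-1}\phi_1\phi_2\qquad(\phi_1,\phi_2\in\F[u,v]_k).
\]
By \eqref{eq:inside}, $k<\min(M,N)$. Lemma \ref{lem:forms} for $(u+v)^{D-1}$ shows that $H$ is nondegenerate. The same lemma for $(u+v)^{D+1}$ shows that $H$ is nondegenerate on the hyperplane $(u+v)\F[u,v]_{k-1}$. Since $\phi$ is orthogonal to this hyperplane, $H(\phi,\phi)\ne0$. This proves the claim.

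\smallskip\noindent\emph{Step 3: The rank of $B_1$ on $K$.} Let $T_1\le T_2\le\cdots$ be the weights of a homogeneous basis of $K$, and put $T_\alpha=\sigma+1$ for $\alpha>\dim K$. Let $\mathfrak n\ge0$ be the largest integer such that
\[
T_\alpha+T_{\mathfrak n+1-\alpha}\le\sigma\qquad(1\le\alpha\le\mathfrak n).
\]
By Step 2, $T_1<\dots<T_{\mathfrak n}$. Consider the leading $\mathfrak n\times\mathfrak n$ submatrix of $B_1|_{K\times K}$. Its entry $(\alpha,\alpha')$ is a nonzero multiple of $\gamma_{\sigma-T_\alpha-T_{\alpha'}}$ if $T_\alpha+T_{\alpha'}\le\sigma$, and is zero otherwise.

Give $\gamma_\omega$ the degree $\omega^2$. A nonzero term of the determinant, indexed by a permutation $\pi$, has degree $2\sum_\alpha T_\alpha T_{\pi(\alpha)}$ plus a constant. By the rearrangement inequality, the order-reversing permutation is the unique minimizer, and its term is nonzero. Hence $\rank(B_1|_{K\times K})\ge\mathfrak n$ for suitable values of the $\gamma_\omega$.

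By the maximality of $\mathfrak n$, there is $\alpha\le\mathfrak n+1$ with $T_\alpha+T_{\mathfrak n+2-\alpha}>\sigma$. For $T=T_\alpha$, the last two sums in \eqref{eq:cut} are at most $\alpha-1$ and $\mathfrak n+1-\alpha$, respectively. Therefore $\Psi_\ell\le\rank B_0+\mathfrak n$, and \eqref{eq:perturb} concludes the proof.
\end{proof}

For some edges, genericity can be checked by inspection.

\begin{corollary}\label{cor:ray}
Suppose that the active edge at $\ell$ has $r=1$ or $s=1$. Suppose also that either $\kappa=1$, or $\F=\C$ and all roots of $g(z,1)$ lie on one ray from the origin. Then $\rho_\ell=\Psi_\ell$, whatever the other coefficients of $p$ are.
\end{corollary}

\begin{proof}
No monomial $c_\omega$ exists. So $\mathfrak n=0$ and $\Psi_\ell=\sum_T\min(d_T,d_{\sigma-T})$. By Lemma \ref{lem:initial}, it suffices to show that the blocks \eqref{eq:block} have maximal rank. For $\kappa=1$, the argument of Step 1 applies.

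In the other case, we must exclude a nonzero $\phi$ of degree $k<\min(M,N)$, with $2k\le L-2$ and $\phi G\in\ideal{u^M,v^N}$. Such a product $\phi G$ has at most $D$ nonzero terms. After rescaling, $G(z,1)$ is real with $D$ positive roots, counted with multiplicity, and $\phi$ may be taken real. This contradicts Descartes' rule of signs.
\end{proof}

If the gradient of $p$ does not vanish at the origin, then $\Gamma$ has at most one edge, and this edge has $\kappa=1$ and $\min(r,s)=1$. So \eqref{eq:vertex} and Corollary \ref{cor:ray} include the noncritical case solved in \cite[Section 3.1]{Noferini}.

\begin{example}
In Example \ref{ex:two}, the generic ranks $\rho_0,\dots,\rho_{12}$ are
\[
400,\ 342,\ 288,\ 238,\ 192,\ 150,\ 112,\ 80,\ 54,\ 32,\ 16,\ 6,\ 0 .
\]
The generic JCF has six blocks of each of the sizes $12,10,9,7,6$, and four blocks of each of the sizes $11,8,5,4,3,2,1$.
\end{example}

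\section{Prime characteristic}\label{sec:prime}

Let now $\F$ be algebraically closed of characteristic $q>0$. In the proof of Theorem \ref{thm:main}, the characteristic was used only to ensure that $\mathcal W\ne0$ in Lemma \ref{lem:forms}.

\begin{lemma}\label{lem:formsq}
Let $\theta$ be the largest multiplicity of a linear factor of $G$, with $\theta=0$ if $D=0$. Item 2 of Lemma \ref{lem:forms} remains true if $L+2\theta\le2q+1$. It also remains true if $M+N\le q+1$.
\end{lemma}

\begin{proof}
If $\mathcal W=0$, then the nonconstant function $A/B$ is a $q$th power. Write $A=HA_1^q$ and $B=HB_1^q$, where $A_1,B_1$ are coprime forms of degree $j\ge1$. Then $\phi G=H(A_1+B_1)^q$. As $A_1+B_1$ has at most $j$ distinct linear factors, $\deg H\ge D-j\theta$. Hence $\tau\ge j(q-\theta)$, which implies $\tau\ge q-\theta$. So $L-2\tau\le1$ in this case, and the rest of the proof is unchanged.

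Let $M+N\le q+1$. If $L\le0$, item 2 is trivial. Otherwise $D\le q$, and $L+2\theta\le M+N+D\le2q+1$.
\end{proof}

For larger blocks, the given coordinates are no longer the right ones. We adapt the coordinates to the polygon, in the spirit of Varchenko \cite{Varchenko}; for binomials, compare \cite[Theorem A]{BCPT}.

Assume $m,n\le q$, and put $f_\ell=x^{q-m}y^{q-n}p^\ell$. Fix $\ell\ge1$. For a pair $(\xi,\eta)$ of generators of the maximal ideal of $\F[[x,y]]$, let $\Phi_{\xi,\eta}$ be the maximum of $(q-a)_+(q-b)_+$ on the Newton polygon of $f_\ell$ in the coordinates $(\xi,\eta)$.

For any $\varepsilon>0$, there are only finitely many possible values $\Phi_{\xi,\eta}\ge\varepsilon$. Indeed, the maximizer $(a_*,b_*)$ is a vertex or lies on an edge, and it has a supporting line with normal vector $(q-b_*,q-a_*)\in[\varepsilon/q,q]^2$. This confines the vertex, or the edge, to a bounded region. So the infimum of the $\Phi_{\xi,\eta}$ is either zero or attained.

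If the infimum is zero, put $\beta_q(\ell)=0$. Otherwise choose minimizing coordinates, with maximizer $(a_*,b_*)$. Give $\xi$ the weight $q-b_*$ and $\eta$ the weight $q-a_*$, and let $\beta_q(\ell)$ be the least weight of a term of $p$.

\begin{theorem}\label{thm:prime}
If $m+n\le q+1$, then Theorem \ref{thm:main} holds as stated. If $m,n\le q$, then $\nu_{\ell+1}\le\beta_q(\ell)\le\nu_\ell$ for all $\ell\ge1$. Consequently,
\[
z_i-\#\{\ell\ge1:\beta_q(\ell)\ge i\}\in\{0,1\}\qquad(i\ge1).
\]
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{lem:formsq}, because $M_i+N_j\le m+n$ in Proposition \ref{prop:lower}.

Let $m,n\le q$. By \eqref{eq:shift}, $\rho_\ell=\rk_{q,q}(f_\ell)$. Since $\ideal{x^q,y^q}=\ideal{\xi^q,\eta^q}$, this rank can be computed in any coordinates. By Lemma \ref{lem:upper}, $\rho_\ell\le\Phi_{\xi,\eta}$. If the infimum is zero, then $\rho_\ell=0$ and we are done. Otherwise we work in minimizing coordinates, and it suffices to prove that
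\begin{equation}\label{eq:tangentq}
\rho_{\ell\pm1}\ge\Phi_{\xi,\eta}\mp\beta_q(\ell).
\end{equation}

Suppose that $(a_*,b_*)$ is a vertex. Weights that single it out also single out a vertex $(a,b)$ of the polygon of $p$, and $\beta_q(\ell)=(q-b_*)a+(q-a_*)b$. The points $(a_*\pm a,b_*\pm b)$ are vertices of the polygons of $f_{\ell\pm1}$. So \eqref{eq:tangentq} follows as in Proposition \ref{prop:tangent}.

Suppose that $(a_*,b_*)$ lies inside an edge. We use the corresponding coprime weights $s$ for $\xi$ and $r$ for $\eta$, and we may assume $s\ge r$. The substitutions $\xi\mapsto\xi-c\eta^s$ when $r=1$, and all invertible linear substitutions when $r=s=1$, preserve the weights. They keep the polygon of $f_\ell$ in the half-plane $sa+rb\ge sa_*+rb_*$, on which $(a_*,b_*)$ is the unique maximizer. By minimality, $(a_*,b_*)$ must remain in the polygon. This has two consequences.
\begin{enumerate}
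\item If $r=1$, each factor $\xi-c\eta^s$ of the initial form of $f_\ell$ has multiplicity at most $a_*$.
\item We may assume that the initial forms of $x$ and $y$ are monomials. If $r=s=1$, a linear substitution achieves this. If $s>r$, one of the two initial forms is a multiple of $\eta$. The other is a monomial or, when $r=1$, a multiple of some $\xi-c\eta^s$, so that one substitution suffices.
\end{enumerate}
The substitution in item 2 does not change $\beta_q(\ell)$. If it turns $(a_*,b_*)$ into a vertex, we are in the previous case.

Otherwise, write the initial form of $p$ as in \eqref{eq:edge}, and let $h$ be its weight. For every $t\ge0$, the initial form of $f_t$ is a monomial times $g(\xi^r,\eta^s)^t$. Let $S_t$ be $(r+s)q$ minus its weight. As before, $\Phi_{\xi,\eta}=S_\ell^2/(4rs)$ and $\beta_q(\ell)=hS_\ell/(2rs)$. So \eqref{eq:tangentq} is equivalent to
\begin{equation}\label{eq:goal}
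4rs\,\rho_t\ge S_t^2-h^2\qquad(t=\ell\pm1).
\end{equation}
This is trivial if $S_t\le0$. It follows as in Proposition \ref{prop:tangent} whenever item 2 of Lemma \ref{lem:forms} applies to all the pairs $(M_i,N_j)$. If $r\ge2$, it does, because $M_i+N_j\le2\lceil q/2\rceil\le q+1$.

Finally, let $r=1$ and $S_t>0$. Let $\theta_0$ be the largest multiplicity of a linear factor of $g$, and put $\Theta_t=S_t+2s(t\theta_0-q)$. By item 1, $\ell\theta_0\le a_*=q-S_\ell/(2s)$, that is, $\Theta_\ell\le0$. Since $0\le s\theta_0\le h$, we get $\Theta_t\le h$ for $t=\ell\pm1$.

If $\Theta_t\le0$, then $L_{0j}<S_t/s+1$ gives $L_{0j}+2t\theta_0<2q+1$, and Lemma \ref{lem:formsq} applies. If $\Theta_t>0$, take the factor of multiplicity $\theta_0$ as the new coordinate $\xi$. The polygon of $f_t$ then has a vertex $(a,b)$ with $a=t\theta_0$ and $s(q-a)+(q-b)=S_t$. By Lemma \ref{lem:initial},
\[
4s\,\rho_t\ge4s(q-a)(q-b)=S_t^2-\Theta_t^2\ge S_t^2-h^2 .
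\]
This proves \eqref{eq:goal}.
\end{proof}

\section{Conclusions and future outlook}\label{sec:conclusions}

In characteristic zero, the Newton polygon determines the size of every Jordan block of $P(X,Y)$ up to rounding, and it determines the whole JCF when the coefficients are generic. For special coefficients, the rounding is decided by the matrices $W_\ell$.

A closed formula for the ranks of these matrices remains open, and it would have to answer arithmetic questions. For instance, take $p=(x-y)^a(x+y)^b$ with $a+b=m+n-2$. Then $Z=0$ precisely when one coefficient of $p$ vanishes, that is, when a Krawtchouk polynomial has a given integer zero; see \cite{KrasikovLitsyn} for the problem of finding such zeros. For the same reason, we do not claim to settle the problem on Toeplitz ranks posed in \cite[Section 4.3]{Noferini}. In characteristic $q$, we have not treated blocks of size larger than $q$, where the self-similar behaviour described in \cite{MT,Teixeira} sets in.

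\begin{thebibliography}{99}

\bibitem{Aitken} A.~C.~Aitken, The normal form of compound and induced matrices. \emph{Proc. London Math. Soc.} 38:354--376 (1934).

\bibitem{BCPT} A.~Brosowsky, I.~Coskun, S.~Pande and K.~Tucker, Limit $F$-signature functions of two-variable binomial hypersurfaces. arXiv:2504.18656 (2025).

\bibitem{Brualdi} R.~A.~Brualdi, Combinatorial verification of the elementary divisors of tensor products. \emph{Linear Algebra Appl.} 71:31--47 (1985).

\bibitem{Han} C.~Han, \emph{The Hilbert--Kunz function of a diagonal hypersurface}. Ph.D. thesis, Brandeis University, 1991.

\bibitem{Higham} N.~J.~Higham, \emph{Functions of Matrices: Theory and Computation}. SIAM, Philadelphia, 2008.

\bibitem{IMM} A.~Iarrobino, P.~Macias Marques and C.~McDaniel, Artinian algebras and Jordan type. arXiv:1802.07383 (2018).

\bibitem{KL} F.~Jonsson Kling and S.~Lundqvist, On maximal rank properties for symmetric polynomials in an equigenerated monomial complete intersection. arXiv:2601.15978 (2026).

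\bibitem{KrasikovLitsyn} I.~Krasikov and S.~Litsyn, On integral zeros of Krawtchouk polynomials. \emph{J. Combin. Theory Ser. A} 74:71--99 (1996).

\bibitem{Kressner} D.~Kressner, Bivariate matrix functions. \emph{Oper. Matrices} 8(2):449--466 (2014).

\bibitem{Monsky} P.~Monsky, Mason's theorem and syzygy gaps. \emph{J. Algebra} 303:373--381 (2006).

\bibitem{MT} P.~Monsky and P.~Teixeira, $p$-Fractals and power series I. Some 2 variable results. \emph{J. Algebra} 280:505--536 (2004).

\bibitem{Noferini} V.~Noferini, The Jordan canonical form of the Fr\'echet derivative of a matrix function and the bivariate Jordan problem. arXiv:2512.08399 (version of May 2026).

\bibitem{Norman} C.~W.~Norman, On the Jordan form of a family of linear mappings. \emph{Linear Algebra Appl.} 257:225--241 (1997).

\bibitem{Roth} W.~E.~Roth, On direct product matrices. \emph{Bull. Amer. Math. Soc.} 40:461--468 (1934).

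\bibitem{Teixeira} P.~Teixeira, Syzygy gap fractals I. Some structural results and an upper bound. arXiv:1008.0583 (2010).

\bibitem{Varchenko} A.~N.~Varchenko, Newton polyhedra and estimation of oscillating integrals. \emph{Funct. Anal. Appl.} 10:175--196 (1976).

\end{thebibliography}

\end{document}
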